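\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\title{The Navier wall law at a rough surface:\\ a short proof by superadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady Navier--Stokes flow in a channel with a rough wall of size $\eps$, on which the fluid may slip. Dalibard and G\'erard-Varet showed that the no-slip wall law is accurate to order $\eps$, and that for ergodic roughness a Navier law is almost surely accurate to order $o(\eps)$. We give a short proof of both results which constructs no boundary layer corrector. The slip length is the limit of a superadditive energy, and two cut-offs show that this energy determines the mean slip velocity. We also show that a lower bound on the depth of the rough layer, left implicit in the original statements, cannot simply be omitted.
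\end{abstract}

{{\em Keywords:} \small Wall laws, rough boundaries, stochastic homogenization, subadditive ergodic theorem}

\section{Introduction}

A viscous fluid moving past a finely corrugated wall feels, at large scales, only an average of the corrugation. A {\em wall law} records this average as a boundary condition on a flat surface $\Sigma$. The two usual candidates are the no-slip condition $u|_\Sigma=0$ and the Navier condition
\begin{equation}\label{Na}\tag{Na}
u_\tau=\lambda\,(D(u)\nu)_\tau,\qquad u\cdot\nu=0 .
\end{equation}
Here $\nu$ is the inward unit normal, the index $\tau$ denotes the tangential part, $D(u)=\frac12(\na u+\na u^t)$, and $\lambda$ is the slip length.

\medskip
We work with the model of \cite{DGV}. Given a $K$-Lipschitz function $\om:\R\to(-1,0)$ and $0<\eps\le1$, set
$$
\Gamma=\{y_2=\om(y_1)\},\qquad \cR=\{\om(y_1)<y_2<0\},\qquad \Om^{bl}=\{y_2>\om(y_1)\},
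$$
$$
\Gamma^\eps=\eps\Gamma,\qquad \Om=\R\times(0,1),\qquad \Sigma=\R\times\{0\},\qquad \Om^\eps=\Om\cup\Sigma\cup\eps\cR .
$$
The flow carries a given flux $\phi$ through the vertical sections $\sigma^\eps$ of $\Om^\eps$:
\begin{equation}\label{NSe}\tag{NS$^\eps$}
\left\{
\begin{aligned}
&-\Delta u^\eps+u^\eps\cdot\na u^\eps+\na p^\eps=0,\quad \dv u^\eps=0\quad\text{in }\Om^\eps,\\
&u^\eps|_{x_2=1}=0,\qquad \int_{\sigma^\eps}u^\eps_1=\phi,\\
&u^\eps\text{ satisfies \eqref{Na} on $\Gamma^\eps$, with }\lambda=\lambda^\eps\in[0,+\infty].
\end{aligned}
\right.
\end{equation}
We write (NS) for the first two lines, posed in the flat channel $\Om$. Their solution with no slip on $\Sigma$ is the Poiseuille flow $u^0=(6\phi x_2(1-x_2),0)$, which we extend by zero below $\Sigma$.

\medskip
For an adherent wall, $\lambda^\eps=0$, the Navier law with a slip length of order $\eps$ was derived for periodic profiles in \cite{APV,JM}, and for non-periodic ones in \cite{BGV,GV,GVM}. For a slipping wall, it was shown in \cite{CFS,BFNW} that roughness restores the no-slip condition in the limit. Dalibard and G\'erard-Varet \cite{DGV} quantified this fact and justified the Navier law almost surely; see also the survey \cite{BDG}. More recently, Higaki, Prange and Zhuge \cite{HPZ} treated non-Lipschitz adherent walls, and Higaki, Lu and Zhuge \cite{HLZ} obtained sharp rates in adherent pipes under quantitative ergodicity assumptions.

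These justifications of the Navier law all rest on a boundary layer corrector. In \cite{DGV} it is built in the half-plane $\Om^{bl}$, through a Dirichlet-to-Neumann operator and a nonlocal Saint-Venant induction taken from \cite{GVM}. Its limit at infinity is then studied with the Poisson kernel, three more correctors are added, and another induction controls the remainder. In \cite{HPZ,HLZ} the corrector comes from large-scale regularity and Green functions. {\em The purpose of this paper is to prove the theorems of \cite{DGV} without any of these constructions.}

\medskip
When $\lambda^\eps\neq0$, the wall must be non-degenerate. Let $\cR_1=\{\om(y_1)<y_2<1\}$. Our assumption is the following Poincar\'e inequality:
\begin{equation}\label{P}\tag{P}
\|v\|_{L^2(\cR_1)}\le C_P\|\na v\|_{L^2(\cR_1)}\quad\text{for all $v\in H^1(\cR_1)^2$ with $v\cdot\nu|_\Gamma=0$.}
\end{equation}

\begin{theorem}\label{thm1}
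There is $\phi_0=\phi_0(K)>0$ such that, for $|\phi|<\phi_0$, $\eps\le1$ and $\lambda^\eps\in[0,+\infty]$, system \eqref{NSe} has exactly one solution $u^\eps\in H^1_{uloc}(\Om^\eps)$. If $\lambda^\eps=0$ or \eqref{P} holds, then
$$
\|u^\eps-u^0\|_{H^1_{uloc}(\Om^\eps)}\le C|\phi|\sqrt\eps,\qquad \|u^\eps-u^0\|_{L^2_{uloc}(\Om)}\le C|\phi|\,\eps .
$$
\end{theorem}

\begin{theorem}\label{thm2}
Let $\om$ be a stationary ergodic process, almost surely $K$-Lipschitz with values in $(-1,0)$. Suppose that one of the following holds:
\begin{itemize}
\item {\em no-slip case:} $\lambda^\eps=0$ for all $\eps$;
\item {\em slip case:} $\eps/\lambda^\eps\to0$, for instance $\lambda^\eps=\lambda^0>0$, and \eqref{P} holds almost surely with a fixed constant.
\end{itemize}
Then there is a deterministic $\alpha>0$ such that, almost surely, for all $|\phi|<\phi_0$, the solution $u^N$ of {\em (NS)}--\eqref{Na} with $\lambda=\alpha\eps$ satisfies
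$$
\Big(\sup_{R\ge1}\frac1R\int_{\Om\cap\{|x_1|<R\}}|u^\eps-u^N|^2\Big)^{1/2}=o(\eps)\qquad\text{as }\eps\to0 .
$$
\end{theorem}

These are Theorems 1 and 2 of \cite{DGV}, with one point to clarify in the slip case. The hypotheses there are called (H$'$) and (H$''$). The first is \eqref{P} with $\cR$ in place of $\cR_1$, and the second is stronger. Each implies \eqref{P} when $\sup\om<0$. This bound on the depth is absent from the statements of \cite{DGV}, but it is used tacitly in the proofs, through a trace inequality which itself implies \eqref{P}. In the appendix we show that both statements are false if it is dropped altogether. Thus \eqref{P} covers every wall to which the proof of \cite{DGV} applies, and the stronger inequality (H$''$) is not needed.

\medskip
Here is the idea. Theorem \ref{thm1} says that $u^\eps-u^0$ has size $\eps$, while its gradient has size $\sqrt\eps$. So one can cut it off near a small interval $I\subset\Sigma$ at a negligible cost in energy. The result almost solves a maximization problem in a box above $I$, and the integral of $u_1^\eps$ over $I$ is therefore given by the maximal value. This value is superadditive in $I$, and Kingman's theorem gives its asymptotics. Finally, the duality estimate already needed for Theorem \ref{thm1} shows that the flow in $\Om$ only sees local averages of $u_1^\eps|_\Sigma$.

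The individual tools are known. The use of subadditivity in homogenization goes back to Dal Maso and Modica \cite{DM}, and the link between slip and dissipation is familiar for periodic walls \cite{KBS,BDG}. Stream functions with exponential weights are used in strips in \cite{AZ}; here they replace the method of Ladyzhenskaya and Solonnikov \cite{LS}. Duality was applied to wall laws in \cite{JM,BGV}, and the uniformity in $R$ comes from an argument of Maker \cite{Ma}. What seems to be new is the direct comparison of the slip velocity with a superadditive energy, Proposition \ref{prop:slip}. Beyond basic facts on Sobolev spaces, we quote only Korn's inequality, elliptic regularity in a flat strip, and the theorems of Birkhoff and Kingman.

\medskip
Section \ref{sec:nd} discusses \eqref{P} and its consequences. Theorem \ref{thm1} is proved in Section \ref{sec:dir}. The superadditive energy is studied in Section \ref{sec:bl}, and Theorem \ref{thm2} follows in Section \ref{sec:nav}.

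\section{Non-degeneracy of the wall}\label{sec:nd}

Throughout, $\|f\|_{H^k_{uloc}}$ is the supremum of the $H^k$ norms of $f$ on the slices $\{s<x_1<s+1\}$. The positive constants $C$ and $c_0$ depend only on $K$, and on $C_P$ when \eqref{P} is used.

\subsection{The Poincar\'e inequality}

The hypotheses of \cite{DGV} are
$$
\text{(H$'$)}\quad\|v\|_{L^2(\cR)}\le\mathcal C\|\na v\|_{L^2(\cR)},\qquad\qquad
\text{(H$''$)}\quad\|v\|_{L^2(\cR)}\le\mathcal C\|D(v)\|_{L^2(\cR)},
$$
for fields $v$ tangent to $\Gamma$. They are displayed there for smooth fields but applied to $H^1$ fields, and we read them in $H^1$. Clearly (H$''$) implies (H$'$).

\begin{lemma}
If $\sup\om=-d<0$, then {\em (H$'$)} implies \eqref{P}, with $C_P$ depending only on $d$ and $\mathcal C$.
\end{lemma}

\begin{proof}
On a vertical section of $\cR_1$, the field $v$ differs from its mean over $(-d,0)$ by at most $\int|\pa_2v|\,dy_2$. Hence $\|v\|_{L^2(\cR_1)}\le Cd^{-1/2}\|v\|_{L^2(\cR)}+C\|\pa_2v\|_{L^2(\cR_1)}$.
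\end{proof}

For an ergodic process $\sup\om$ is deterministic, so the constant is uniform. The condition $\sup\om<0$ is explicit in \cite[Lemma 3]{DGV}. It is also what justifies the inequality $\|v\|_{L^2(\Sigma)}\le C\sqrt\eps\|\na v\|_{L^2(\eps\cR)}$ in \cite[Section 3, Step 1]{DGV}. That inequality implies \eqref{P} directly, by integration along vertical lines.

\subsection{Inequalities for stream functions}

Write $\na^\perp=(\pa_2,-\pa_1)$. Let $X_{loc}$ be the space of $\zeta\in H^2_{loc}(\overline{\Om^\eps})$ such that
$$
\zeta=0,\ \na\zeta=0\ \text{ on }\{x_2=1\},\qquad \zeta=0\ \text{ on }\Gamma^\eps,\qquad \na\zeta=0\ \text{ on $\Gamma^\eps$ if }\lambda^\eps=0 .
$$
The fields $v=\na^\perp\zeta$ are exactly the divergence-free $H^1_{loc}$ fields of zero flux which vanish on the upper wall and are tangent to $\Gamma^\eps$ (or vanish there, if $\lambda^\eps=0$). One recovers $\zeta=-\int_{x_2}^1v_1$. Set $X=X_{loc}\cap H^2$ and $X_{uloc}=X_{loc}\cap H^2_{uloc}$. Let $X_c$ be the dense subspace of $X$ of functions with bounded support. The space $X_{loc}$ is stable under multiplication by smooth functions, so no pressure will ever appear. Define
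$$
a(\psi,\zeta)=2\int D(\na^\perp\psi):D(\na^\perp\zeta),\qquad \ell(\zeta)=\int_\Sigma\pa_2\zeta ,
$$
the first integral being over the fluid domain.

Korn's inequality \cite{Ni} states that, on the epigraph of a $K$-Lipschitz function, every $v\in H^1$ satisfies $\|\na v\|_{L^2}\le C(K)\|D(v)\|_{L^2}$. Extending $\zeta$ by zero above $x_2=1$ and using Poincar\'e's inequality on vertical lines, we get
\begin{equation}\label{korn}
\|\zeta\|_{H^2}^2\le C\,a(\zeta,\zeta),\qquad\zeta\in X .
\end{equation}
The unit slices of $\Om^\eps$ are uniformly bi-Lipschitz to a square. The embedding $H^1\subset L^4$ on each slice gives, in $\Om^\eps$ or in $\Om$,
\begin{equation}\label{prod}
\|fg\|_{L^2}\le C\|f\|_{H^1_{uloc}}\|g\|_{H^1} .
\end{equation}

\begin{lemma}\label{lem:trace}
If $\lambda^\eps=0$ or \eqref{P} holds, then every $\zeta\in X$ satisfies
$$
\|\na\zeta\|_{L^2(\Sigma\cup\Gamma^\eps)}+\eps^{-1/2}\|\na\zeta\|_{L^2(\eps\cR)}+\eps^{-1}\|\zeta\|_{L^2(\Sigma)}\le C\sqrt\eps\,\|\na^2\zeta\|_{L^2(\eps\cR_1)} .
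$$
\end{lemma}

\begin{proof}
Let $v=\na^\perp\zeta$. Rescaling \eqref{P}, or the usual Poincar\'e inequality if $\lambda^\eps=0$, gives $\|v\|_{L^2(\eps\cR_1)}\le C\eps\|\na v\|_{L^2(\eps\cR_1)}$. The vertical sections of $\eps\cR_1$ have length between $\eps$ and $2\eps$. On each of them $\sup|v|^2\le C\eps^{-1}\int|v|^2+C\eps\int|\pa_2v|^2$, which bounds the first term. Since $\zeta=0$ on $\Gamma^\eps$, we also have $\|\zeta\|_{L^2(\Sigma)}\le\sqrt\eps\,\|v\|_{L^2(\eps\cR)}$.
\end{proof}

After a cut-off in $x_1$, the lemma also bounds the $L^2_{uloc}$ norms of the same quantities by $C\sqrt\eps\|\zeta\|_{H^2_{uloc}}$.

\section{Estimates for the Dirichlet wall law}\label{sec:dir}

We prove Theorem \ref{thm1} in four steps.

\medskip
{\em Step 1. The equation.} As usual, a solution of \eqref{NSe} is a field $u=u^0+\na^\perp\psi$, with $\psi\in X_{uloc}$, such that
$$
2\int_{\Om^\eps}D(u):D(\varphi)+\frac2{\lambda^\eps}\int_{\Gamma^\eps}u\cdot\varphi=\int_{\Om^\eps}u\otimes u:\na\varphi\qquad\text{for all }\varphi=\na^\perp\zeta,\ \zeta\in X_c .
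$$
Terms containing $1/\lambda^\eps$ are always omitted when $\lambda^\eps=0$. Set
$$
B(\psi,\zeta)=a(\psi,\zeta)+\frac2{\lambda^\eps}\int_{\Gamma^\eps}\na\psi\cdot\na\zeta,\qquad b(F,\zeta)=\int F:\na\na^\perp\zeta,
$$
and $F(\psi)=u\otimes u-u^0\otimes u^0$. Integration by parts gives $b(u^0\otimes u^0,\zeta)=0$ and $2\int D(u^0):D(\varphi)=-6\phi\int_\Sigma(\pa_2\zeta+2\zeta)$. So the equation reads
\begin{equation}\label{eq}
B(\psi,\zeta)=6\phi\Big(\ell(\zeta)+2\int_\Sigma\zeta\Big)+b(F(\psi),\zeta),\qquad\zeta\in X_c .
\end{equation}

\medskip
{\em Step 2. Existence and the $H^1$ estimate.} We use the weights
$$
\rho(x_1)=1/\cosh(\delta(x_1-s)),\qquad 0<\delta\le1,\quad s\in\R .
$$
The derivatives of order $1$ to $3$ of $\rho^{\pm1}$ are bounded by $C\delta\rho^{\pm1}$. For $Y,\zeta\in X$, Leibniz's rule gives
$$
|B(\rho^{-1}Y,\rho\zeta)-B(Y,\zeta)|\le C\delta\|Y\|_{H^2}\|\zeta\|_{H^2} .
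$$
Indeed the boundary terms are equal, because $Y=\zeta=0$ on $\Gamma^\eps$. By \eqref{korn}, there is a small $\delta_0=\delta_0(K)$ such that
\begin{equation}\label{coer}
B(\rho^{-1}Y,\rho Y)\ge c_0\|Y\|_{H^2}^2\qquad\text{for }\delta\le\delta_0,\ Y\in X .
\end{equation}
For a linear form $L$ on $X_c$, let $[L]$ be the supremum of $|L(\zeta)|$ over all $\zeta$ with $\|\zeta\|_{H^2}\le1$ that are supported in some vertical strip of width $2$.

\begin{lemma}\label{lem:lin}
If $[L]<\infty$, there is a unique $\psi\in X_{uloc}$ with $B(\psi,\cdot)=L$ on $X_c$. It satisfies $\|\psi\|_{H^2_{uloc}}\le C[L]$.
\end{lemma}

\begin{proof}
Take $\delta=\delta_0$. A partition of unity in $x_1$ gives $|L(\rho\zeta)|\le C[L]\|\zeta\|_{H^2}$. By \eqref{coer} and the Lax--Milgram lemma, there is a unique $Y\in X$ with $B(\rho^{-1}Y,\rho\zeta)=L(\rho\zeta)$ for all $\zeta\in X_c$, and $\|Y\|_{H^2}\le C[L]$. Thus $\psi=\rho^{-1}Y$ is the only solution in $\rho^{-1}X$. This space contains $X_{uloc}$ and does not depend on $s$. So $\psi$ does not depend on $s$, and we take the supremum over $s$.
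\end{proof}

Let $L_0$ be the first term on the right of \eqref{eq}. The trace inequality in $\Om$ gives $[L_0]\le C|\phi|$. Also $F(0)=0$, and by \eqref{prod}, with all norms in $H^2_{uloc}$,
$$
[\,b(F(\psi)-F(\psi'),\cdot)\,]\le C(|\phi|+\|\psi\|+\|\psi'\|)\,\|\psi-\psi'\| .
$$
For $|\phi|<\phi_0(K)$, Lemma \ref{lem:lin} and the contraction principle give a solution of \eqref{eq} with $\|\psi\|\le C|\phi|$. It satisfies $\|\psi\|\le C[L_0]+\frac12\|\psi\|$. If $\lambda^\eps=0$ or \eqref{P} holds, then $[L_0]\le C|\phi|\sqrt\eps$ by Lemma \ref{lem:trace}. Hence, using that lemma once more,
\begin{equation}\label{H1}
\|\psi\|_{H^2_{uloc}(\Om^\eps)}\le C|\phi|\sqrt\eps,\qquad\|u^\eps\|_{L^2_{uloc}(\Sigma\cup\Gamma^\eps)}\le C|\phi|\,\eps .
\end{equation}

\medskip
{\em Step 3. Uniqueness.} Let $u^\eps$ be the solution just built, and let $u^\eps+v$ be any other one, with $v=\na^\perp\xi$ and $\xi\in X_{uloc}$. Subtract the equations and test with $\rho^2\xi$, which is allowed since it decays exponentially. With $Y=\rho\xi$, \eqref{coer} and \eqref{prod} give
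$$
c_0\|Y\|_{H^2}^2\le C|\phi|\,\|Y\|_{H^2}^2+|b(v\otimes v,\rho^2\xi)| .
$$
Now $\na^\perp(\rho^2\xi)=\rho^2v+\xi\na^\perp\rho^2$. The only term of $b(v\otimes v,\rho^2\xi)$ in which $\rho$ is not differentiated is $\frac12\int\rho^2v\cdot\na|v|^2=-\int\rho\rho'v_1|v|^2$. Therefore
$$
|b(v\otimes v,\rho^2\xi)|\le C\delta\int\rho^2|v|^2(|v|+|\xi|)\le C\delta\|\xi\|_{H^2_{uloc}}\|Y\|_{H^2}^2 .
$$
We may choose $\delta$ as small as we like, depending on $\xi$. So $Y=0$ if $\phi_0$ is small.

\medskip
{\em Step 4. The $L^2$ estimate.} To cover both wall laws at once, we compare $u^\eps$ with the shear flows
$$
\bar u_c=u^0+c\,\na^\perp\big(x_2(1-x_2)^2\big),\qquad c\in\R .
$$
They solve (NS). On $\Sigma$ they have velocity $(c,0)$ and shear rate $6\phi-4c$.

\begin{lemma}\label{lem:dual}
Suppose that $\lambda^\eps=0$ or \eqref{P} holds. If $\delta_0$ and $\phi_0$ are small enough, depending on $K$, then for $|c|\le2|\phi|$, $\delta\le\delta_0$ and $s\in\R$,
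$$
\|\rho(u^\eps-\bar u_c)\|_{L^2(\Om)}\le C\|\rho(u_1^\eps-c)\|_{H^{-1/2}(\Sigma)}+C|\phi|\,\eps^{3/2}\delta^{-1/2} .
$$
\end{lemma}

\begin{proof}
All integrals and norms are over $\Om$ unless indicated. Put $Z=\psi-cx_2(1-x_2)^2$ and $Y=\rho Z$, so that $\na^\perp Z=u^\eps-\bar u_c$. Both $Y$ and $\na Y$ vanish on $x_2=1$. By Poincar\'e's inequality, $\|\rho Z\|_{L^2}+\|\rho\na Z\|_{L^2}\le C\|\na Y\|_{L^2}$.

We use the classical regularity of the clamped plate problem: if $f\in L^2(\Om)^2$, the solution $\zeta\in H^2_0(\Om)$ of $\Delta^2\zeta=\dv f$ satisfies $\|\zeta\|_{H^3}\le C\|f\|_{L^2}$. (Sum the local estimates of \cite{ADN} over unit squares.) Take $f=-\na Y$. Then $G=\na(Y+\Delta\zeta)$ is divergence free, and $\|G\|_{L^2}+\|\zeta\|_{H^3}\le C\|\na Y\|_{L^2}$. Integrating by parts,
\begin{equation}\label{dual}
\|\na Y\|_{L^2}^2=\int G\cdot\na Y+\int_\Sigma\pa_2Y\,\Delta\zeta+\int\Delta Y\,\Delta\zeta .
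\end{equation}
The first integral depends on $Y$ only through its trace. So the first two terms are bounded by
$$
C\big(\|Y\|_{H^{1/2}(\Sigma)}+\|\pa_2Y\|_{H^{-1/2}(\Sigma)}\big)\|\na Y\|_{L^2} .
$$
For the last term, note that $k=2\rho'\pa_1\zeta+\rho''\zeta$ belongs to $H^1_0$. Hence
$$
\int\Delta Y\,\Delta\zeta=\int\Delta Z\,\Delta(\rho\zeta)+\int(2\rho'\pa_1Z+\rho''Z)\Delta\zeta+\int\na Z\cdot\na k .
$$
The last two integrals are at most $C\delta\|\na Y\|_{L^2}^2$, with an absolute constant. For test functions in $H^2_0(\Om)$, the form $a$ coincides with $\int\Delta\cdot\,\Delta\cdot$. The equations of $u^\eps$ and $\bar u_c$, together with \eqref{prod}, thus give
$$
\Big|\int\Delta Z\,\Delta(\rho\zeta)\Big|=|b(u^\eps\otimes u^\eps-\bar u_c\otimes\bar u_c,\rho\zeta)|\le C|\phi|\,\|\rho\na Z\|_{L^2}\|\zeta\|_{H^3}\le C|\phi|\,\|\na Y\|_{L^2}^2 .
$$
Choosing $\delta_0$ and then $\phi_0$ small, we absorb the last term of \eqref{dual} in the left-hand side.

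On $\Sigma$ we have $\pa_2Y=\rho(u_1^\eps-c)$ and $Y=\rho\psi$. By interpolation, Lemma \ref{lem:trace} and \eqref{H1},
$$
\|\rho\psi\|_{H^{1/2}(\Sigma)}\le C\|\rho\psi\|_{L^2(\Sigma)}^{1/2}\|\rho\psi\|_{H^1(\Sigma)}^{1/2}\le C\eps\|\rho\psi\|_{H^2(\Om^\eps)}\le C|\phi|\,\eps^{3/2}\delta^{-1/2} .\qedhere
$$
\end{proof}

Take $c=0$ and $\delta=\delta_0$, use \eqref{H1}, and take the supremum over $s$. This gives $\|u^\eps-u^0\|_{L^2_{uloc}(\Om)}\le C|\phi|\eps$, and Theorem \ref{thm1} is proved.

\section{The energy of the boundary layer}\label{sec:bl}

From now on the hypotheses of Theorem \ref{thm2} are in force. We may assume $\phi\ne0$, since otherwise $u^\eps=u^N=0$.

\subsection{A superadditive quantity}

For a bounded open interval $I$, let $Q(I)=I\times(-\infty,|I|)$. Let $X(I)$ be the space of $\zeta\in H^2(\Om^{bl})$ that vanish outside $Q(I)$ and on $\Gamma$. In the no-slip case we also require $\na\zeta=0$ on $\Gamma$. Define
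$$
\mu(I)=\mu(I,\om)=\sup_{\zeta\in X(I)}J(\zeta),\qquad J(\zeta)=2\ell(\zeta)-a(\zeta,\zeta) .
$$
This is the dissipation of the Stokes flow driven in the box by a unit tangential force on $I$. It has the following properties, where $\tau_s\om=\om(\cdot+s)$.

\begin{enumerate}
\item {\em $0<\mu(I)\le C|I|$.} The proof of Lemma \ref{lem:trace} with $\eps=1$ and Korn's inequality give $\ell(\zeta)\le C|I|^{1/2}a(\zeta,\zeta)^{1/2}$, whence the upper bound. Since $\om<0$, there is a smooth $\zeta\in X(I)$, supported in a small disc centred on $\Sigma$, with $\ell(\zeta)>0$. A small positive multiple of it has $J>0$.

\item {\em $\mu$ is nondecreasing and superadditive, and $\mu(I+s,\om)=\mu(I,\tau_s\om)$.} Indeed, if $I_1,I_2\subset I$ are disjoint, then $Q(I_1)$ and $Q(I_2)$ are disjoint subsets of $Q(I)$, and competitors can be added.

\item {\em $\mu(I,\cdot)$ is Borel for the topology of locally uniform convergence.} By Sobolev extension, we may take the competitors in $H^2(\R^2)$. They must vanish on $\Gamma$, on $\Om^{bl}\setminus Q(I)$ and, in the no-slip case, below $\Gamma$; the form $a$ is still integrated over $\Om^{bl}$. Let $\mu_N$ be the supremum restricted to $\|\zeta\|_{H^2(\R^2)}\le N$. If $\om_n\to\om$, almost optimal competitors $\zeta_n$ converge along a subsequence, weakly in $H^2$ and hence locally uniformly. The limit $\zeta$ satisfies the constraints for $\om$. Moreover $\ell(\zeta_n)\to\ell(\zeta)$, and the energy on each compact subset of $\Om^{bl}$ is weakly lower semicontinuous. So $\mu_N$ is upper semicontinuous in $\om$, and $\mu=\sup_N\mu_N$ is Borel.
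\end{enumerate}

For a function on $\Om$ or on $\Sigma\simeq\R$, set $\|f\|_\star^2=\sup_{R\ge1}R^{-1}\int_{|x_1|<R}|f|^2$. Put
\begin{equation}\label{m}
m=\sup_{n\ge1}\frac{\E\,\mu((0,n))}n\in(0,C],\qquad M^\eps_h(x_1)=\frac\eps h\,\mu\Big(\Big(\frac{x_1}\eps,\frac{x_1+h}\eps\Big)\Big) .
\end{equation}

\begin{proposition}\label{prop:erg}
Almost surely, $\|M_h^\eps-m\|_\star\to0$ as $\eps\to0$, for every $h>0$.
\end{proposition}

\begin{proof}
Kingman's theorem \cite{Ki} says the following. If $\tau$ preserves the probability, $S_{n+k}\ge S_n+S_k\circ\tau^n$ and $0\le S_n\le Cn$, then $S_n/n$ converges almost surely, and the limit has mean $\sup_n\E S_n/n$. Apply it to $S_n=\mu((0,n))$. By monotonicity, $\mu((0,t))/t$ converges almost surely as $t\to\infty$ through real values, to some $\bar\mu$ of mean $m$. For $s>0$, monotonicity also gives $\bar\mu\circ\tau_s\le\bar\mu$. Both sides have the same law, so they are almost surely equal. By ergodicity, $\bar\mu=m$.

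For integers $T$, let $\Theta_T(\om)=\sup_{t>T}|\mu((0,t))/t-m|^2$. By monotonicity the supremum can be taken over rational $t$, so $\Theta_T$ is measurable. By dominated convergence, $\E\Theta_T\to0$. If $\eps<h/T$, then $|M_h^\eps(x_1)-m|^2\le\Theta_T(\tau_{x_1/\eps}\om)$, and therefore
$$
\|M_h^\eps-m\|_\star^2\le\sup_{S\ge1/\eps}\frac1S\int_{-S}^S\Theta_T(\tau_s\om)\,ds .
$$
By Birkhoff's theorem, the right-hand side tends almost surely to $2\E\Theta_T$ as $\eps\to0$. Let $T\to\infty$.
\end{proof}

\subsection{The mean slip velocity}

Define the normalized slip velocity
$$
g^\eps(x_1)=\frac{u_1^\eps(x_1,0)}{6\phi\eps} .
$$
It is bounded in $L^2_{uloc}(\R)$ by \eqref{H1}. The next statement is deterministic, and it is the heart of the proof.

\begin{proposition}\label{prop:slip}
For each $h\in(0,1/2]$,
$$
\sup_{|I|=h}\Big|\int_Ig^\eps-\eps\,\mu(I/\eps)\Big|\longrightarrow0\qquad\text{as }\eps\to0 .
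$$
\end{proposition}

\begin{proof}
Let $\Psi=\psi/(6\phi)$ and $\beta=\sqrt\eps+\eps/\lambda^\eps$, so that $\beta\to0$. By Theorem \ref{thm1}, and by Lemma \ref{lem:trace} for the part below $\Sigma$,
\begin{equation}\label{gap}
\|\Psi\|_{H^2_{uloc}(\Om^\eps)}\le C\sqrt\eps,\qquad\|\Psi\|_{H^1_{uloc}(\Om^\eps)}\le C\eps .
\end{equation}
With \eqref{prod}, this gives $\|F(\psi)\|_{L^2_{uloc}}\le C\phi^2\eps$. Divide \eqref{eq} by $6\phi$, and let $\zeta\in X$ be supported in a strip of width $2$. By Lemma \ref{lem:trace} and \eqref{H1}, the convective term, the term $2\int_\Sigma\zeta$ and the friction term are bounded by $C\|\zeta\|_{H^2}$ times $\eps$, $\eps^{3/2}$ and $\eps^{3/2}/\lambda^\eps$ respectively. Hence
\begin{equation}\label{approx}
|a(\Psi,\zeta)-\ell(\zeta)|\le C\beta\sqrt\eps\,\|\zeta\|_{H^2} .
\end{equation}
Fix $I$ of length $h$. The scaling $\zeta\mapsto\eps^2\zeta(\cdot/\eps)$ shows that
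\begin{equation}\label{scale}
\eps^2\mu(I/\eps)=\sup\{J(\zeta):\ \zeta\in X,\ \zeta=0\text{ outside }Q(I)\} .
\end{equation}

Let $0<r<h/4$. Choose smooth cut-offs $\chi_\pm$ with values in $[0,1]$, such that $\chi_-=0$ outside $Q(I)$ and $\chi_+=1$ on $Q(I)$. We take them supported in a strip of width $2$, independent of $x_2$ for $x_2\le h/2$, and equal to $1_I$ on $\Sigma$ except within distance $r$ of the ends of $I$. Their derivatives of order at most two are bounded in terms of $r$ only. Write $S=\int_Ig^\eps$, and let $e$ stand for any quantity bounded by $C\sqrt r+C_r\beta$.

Let $\chi$ be either cut-off. Since $g^\eps$ is bounded in $L^2_{uloc}$,
$$
\ell(\chi^j\Psi)=\eps\int\chi^j(x_1,0)\,g^\eps\,dx_1=\eps(S+e),\qquad j=1,2 .
$$
In the difference $a(\chi\Psi,\chi\Psi)-a(\Psi,\chi^2\Psi)$, the products of two second derivatives of $\Psi$ cancel. By \eqref{gap}, this difference is at most $C_r\eps^{3/2}$ in absolute value. Using \eqref{approx} with $\zeta=\chi^2\Psi$, we conclude that
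\begin{equation}\label{both}
\ell(\chi\Psi)=\eps(S+e),\qquad a(\chi\Psi,\chi\Psi)=\eps(S+e) .
\end{equation}

{\em Lower bound.} The function $\chi_-\Psi$ is a competitor in \eqref{scale}. By \eqref{both},
$$
\eps^2\mu(I/\eps)\ge J(\chi_-\Psi)=\eps(S+e) .
$$

{\em Upper bound.} Let $\zeta$ be a competitor in \eqref{scale} with $J(\zeta)\ge0$. Then $\|\zeta\|_{H^2}\le C\sqrt\eps$, by \eqref{korn} and Lemma \ref{lem:trace}. Also $a(\Psi,\zeta)=a(\chi_+\Psi,\zeta)$. By \eqref{approx} and \eqref{both},
$$
J(\zeta)\le2a(\chi_+\Psi,\zeta)-a(\zeta,\zeta)+C\beta\eps\le a(\chi_+\Psi,\chi_+\Psi)+C\beta\eps=\eps(S+e) .
$$

Thus $|S-\eps\mu(I/\eps)|\le C\sqrt r+C_r\beta$, uniformly in $I$. Let $\eps\to0$, then $r\to0$.
\end{proof}

\section{Estimates for the Navier wall law}\label{sec:nav}

We prove Theorem \ref{thm2} with $\alpha=2m$, where $m$ is given by \eqref{m}. The flow $\bar u_c$ satisfies \eqref{Na} on $\Sigma$ exactly when $c=\frac\lambda2(6\phi-4c)$. For $\lambda=\alpha\eps$, this gives
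$$
u^N=\bar u_c,\qquad c=6\phi\eps\,m_\eps,\qquad m_\eps=\frac m{1+4m\eps} .
$$
Note that $|c|\le\frac32|\phi|$ and $m_\eps\to m$. This is the only solution in $H^1_{uloc}$, because the existence and uniqueness arguments of Section \ref{sec:dir} apply equally to $\om\equiv0$.

Put $q^\eps=g^\eps-m_\eps$, so that $u_1^\eps-c=6\phi\eps q^\eps$ on $\Sigma$ and $\|q^\eps\|_\star\le C$. For $0<h\le1/2$, let $A_hf(x_1)=h^{-1}\int_{x_1}^{x_1+h}f$. Proposition \ref{prop:slip} says that $A_hg^\eps-M_h^\eps\to0$ uniformly. With Proposition \ref{prop:erg}, we obtain almost surely, for all $h$ and $\phi$,
\begin{equation}\label{avg}
\|A_hq^\eps\|_\star\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}

The Fourier symbol of $1-A_h$ is bounded by $\min(2,h|\xi|/2)\le\sqrt{h|\xi|}$. Hence
$$
\|f\|_{H^{-1/2}(\R)}\le\|A_hf\|_{L^2}+C\sqrt h\,\|f\|_{L^2} .
$$
Apply this to $f=\rho q^\eps$. Since $|A_h(\rho q^\eps)-\rho A_hq^\eps|\le ChA_h(\rho|q^\eps|)$, we get
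\begin{equation}\label{neg}
\|\rho q^\eps\|_{H^{-1/2}}\le\|\rho A_hq^\eps\|_{L^2}+C\sqrt h\,\|\rho q^\eps\|_{L^2} .
\end{equation}

Given $R\ge1$, take the weight $\rho$ with $s=0$ and $\delta=\delta_0/R$. Then $\rho\ge c_0$ on $[-R,R]$. Summing over the sets $\{kR\le|x_1|<(k+1)R\}$ shows that $\|\rho f\|_{L^2}\le C\sqrt R\,\|f\|_\star$ for every $f$. Insert \eqref{neg} in Lemma \ref{lem:dual}, divide by $\sqrt R$, and take the supremum over $R$:
$$
\|u^\eps-u^N\|_\star\le C|\phi|\,\eps\,\big(\|A_hq^\eps\|_\star+\sqrt h+\sqrt\eps\big) .
$$
By \eqref{avg}, $\limsup_{\eps\to0}\eps^{-1}\|u^\eps-u^N\|_\star\le C|\phi|\sqrt h$ almost surely. Letting $h\to0$ proves Theorem \ref{thm2}.\qed

\appendix
\section{A very shallow wall}

This appendix is not used above. It shows that, when $\sup\om=0$, hypothesis \eqref{P} cannot be replaced by (H$'$) or (H$''$).

\begin{proposition}
There is a stationary ergodic $1$-Lipschitz process with values in $(-1,0)$, satisfying {\em (H$''$)} with a fixed constant, with the following property. If $\lambda^\eps=\lambda^0>0$ and $0<|\phi|<\phi_0$, then almost surely
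$$
\|u^\eps-u^0\|_\star\ge\kappa/|\log\eps|\qquad\text{for $\eps=2^{-n}$ and all large $n$},
$$
with some $\kappa>0$.
\end{proposition}

Since $u^N-u^0=O(\eps)$ for every $\alpha>0$, the error estimates of both theorems fail for this wall.

\begin{proof}
Let $n\ge n_0$, with $n_0$ large, and $\eta=4^{-n}$. A block of type $n$ is a graph that rises with slope $1$ from height $-1/2$ to height $-\eta$, follows the {\em plateau}
$$
t\mapsto-\eta+\eta^2\sin(2\pi t/\eta),\qquad0\le t\le2^n,
$$
and returns to $-1/2$ with slope $-1$. Concatenate independent blocks, type $n$ having probability proportional to $2^{-n}n^{-2}$. The mean length is finite, and the stationary version of this renewal process is ergodic. Plateaus of type $n$ fill a proportion of the line comparable to $n^{-2}$.

\medskip
{\em Proof of} (H$''$). Cut $\cR$ vertically into the V-shaped pits between plateaus and the single periods of the plateaus. Dilate each period by $1/\eta$. The resulting cells have bounded diameter and are star-shaped with respect to discs of a fixed radius. So Korn's second inequality holds on them with a uniform constant \cite{KO}: for each $v$ there is a rigid field $w$ with $\|v-w\|_{H^1}\le C\|D(v)\|_{L^2}$. If $v$ is tangent to the bottom of the cell, the trace inequality gives $\|w\cdot\nu\|_{L^2(\mathrm{bottom})}\le C\|D(v)\|_{L^2}$.

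The bottom of a pit contains two fixed non-parallel segments, so $\|w\|_{L^2}\le C\|w\cdot\nu\|_{L^2(\mathrm{bottom})}$ there. The bottom of a dilated period is $y_2=-1+\eta\sin2\pi t$, $0<t<1$. For $w=(p_1-p_3(y_2+1),\,p_2+p_3t)$, the product $w\cdot\nu$ equals, up to a factor comparable to $1$,
$$
p_2+p_3t-2\pi\eta\,p_1\cos2\pi t+O(\eta^2|p_3|) .
$$
The functions $1$, $t$ and $\cos2\pi t$ are linearly independent, so $\|w\|_{L^2}\le C\eta^{-1}\|w\cdot\nu\|_{L^2(\mathrm{bottom})}$. Hence $\|v\|_{L^2}\le C\eta^{-1}\|D(v)\|_{L^2}$ on the dilated period. Undoing the dilation removes the factor $\eta^{-1}$. Summing over the cells gives (H$''$).

\medskip
{\em Proof of the lower bound.} For $\eps=2^{-n}$, a plateau of type $n$ becomes an interval of unit length. After a translation, the wall above $0<x_1<1$ is $x_2=-\eps^3+\eps^5\sin(2\pi x_1/\eps^3)$. It suffices to show that $\|u^\eps-u^0\|_{L^2((0,1)^2)}$ is bounded below, uniformly over such plateaus, for large $n$. The density of the plateaus then gives the claim.

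Suppose that this norm tends to zero along a sequence. By Step 2 of Section \ref{sec:dir}, $\psi$ is bounded in $H^2_{uloc}(\Om^\eps)$, so $\psi\rightharpoonup0$ in $H^2((0,1)^2)$. By Sobolev embeddings, $\na\psi\to0$ in $L^4$ on the slice $\Om^\eps\cap\{0<x_1<1\}$, and in $L^2$ on its bottom. Take $\chi\in C_c^\infty((0,1)\times(-1,1))$ with $\int\chi(x_1,0)\,dx_1=1$. Take a smooth $\theta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The function
$$
\zeta=\chi(x)\big[x_2+\eps^3-\eps^5\sin(2\pi x_1/\eps^3)\,\theta(x_2/\eps^3)\big]
$$
belongs to $X_c$. Its oscillating part has second derivatives $O(\eps^{-1})$ and lives in a layer of thickness $O(\eps^3)$. Hence $\|\zeta-\chi x_2\|_{H^2(\Om^\eps)}=O(\sqrt\eps)$. Passing to the limit in \eqref{eq} gives $0=6\phi$, a contradiction.
\end{proof}

\end{document}
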